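\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dhr}{\hookrightarrow\hookrightarrow}

\title[Global Continua via Schauder's Theorem]
{Global Continua of Positive Equilibria for Quasilinear Age-Structured Equations via Schauder's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Walker's global bifurcation theorem for positive equilibria of age-structured populations with quasilinear diffusion. The continuum is obtained from one application of Schauder's fixed point theorem, without degree theory and without the original convexity and separability assumptions. We also show that two properties used tacitly in the original theorem cannot be omitted.
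\end{abstract}

\maketitle

\section{Introduction}

Consider a population that is structured by age $a\in J:=[0,a_m)$ and disperses in space. Its equilibrium densities take values in the positive cone of an ordered Banach space $E_0$ and solve
\begin{align}
&\partial_a u+\A(u)u=0\ ,\qquad a\in J\setminus\{0\}\ ,\label{1}\\
&u(0)=\lambda\,\ell(u)u\ .\label{2}
\end{align}
The linear operator $\A(u)$ accounts for diffusion and mortality, and its leading part may depend on $u$. Births are described by
$$
\ell(u)v=\int_0^{a_m}b(u,a)v(a)\,\rd a
$$
with a fertility profile $b\ge0$, and $\lambda>0$ scales the fertility. The question is how far the positive solutions $(\lambda,u)$ extend after they branch off from $u=0$.

For models without diffusion this point of view goes back to Cushing \cite{Cushing}. With diffusion, Walker obtained a local branch in \cite{WalkerSIMA}. In \cite{WalkerJDE} he continued it globally by Rabinowitz's alternative \cite{Rabinowitz} when the nonlinearity is of lower order. The quasilinear case is the main result of \cite{Walker}, namely Theorem~3.3 there. Its proof shows that a family of linearizations is Fredholm of index zero, renorms the solution space smoothly, applies the unilateral theorem of Shi \& Wang \cite{ShiWang}, which rests on a degree for Fredholm maps, and then excludes two of the resulting alternatives. The later account \cite[Thm.3.7]{WalkerSurvey} takes the same route.

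The purpose of this note is to replace all these steps by a direct argument. Inverting the linear Cauchy problem with coefficients frozen at $u$, rather than at $0$, turns \eqref{1}, \eqref{2} into a compact eigenvalue problem $u=\lambda L(u)u$. We write $u=tv$ with $\|v\|=1$ and eliminate $\lambda$, which gives
\begin{equation}\label{3}
v=\frac{L(tv)v}{\|L(tv)v\|}\ ,\qquad t\ge0\ .
\end{equation}
The trivial branch has now disappeared, and at $t=0$ there is exactly one positive solution. If its component stopped short, we could build from \eqref{3} a compact self-map of a convex set without a fixed point. The global alternative thus needs only Lemmas~\ref{compact}, \ref{eigen}, and~\ref{cont} below. Local bifurcation theory serves only to identify the continuum with the one in \cite{Walker}.

The ingredients have known sources. Freezing the coefficients at $u$ is used in \cite{WalkerJDE} to find single equilibria in conical shells, and in \cite[Lem.2.7]{Walker} to study compactness of the solution set. The substitution $u=tv$ is that of Crandall \& Rabinowitz \cite{CR}, and normalizing a map to find eigenvectors goes back to Birkhoff \& Kellogg \cite{BK}. Lemma~\ref{cont} is a continuation principle of Leray--Schauder--Browder type. Its proof combines the device by which Solan \& Solan \cite{Solan} and Amster \cite[Sect.2]{Amster} derive Browder's theorem from a fixed point theorem with the familiar Urysohn cut-off in the nonlinear alternative \cite{GD}. The closest abstract results are Dancer's on branches of positive maps \cite{Dancer} (see also \cite{AmannSIAM}); we use neither these nor a fixed point index.

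The statement of \cite[Thm.3.3]{Walker} needs a correction. Its proof uses that solutions cannot leave the cone at a point $u\ne0$, and that bounded sets of solutions are relatively compact. Neither property follows from the listed hypotheses, and without them the printed conclusion can fail. We therefore prove in Theorem~\ref{main} an alternative that holds under a subset of those hypotheses, with nothing added. It gives the printed conclusion whenever the two properties hold (Corollary~\ref{cor}), and it covers the application in \cite{Walker}. Section~\ref{Sec2} contains the setting, Section~\ref{Sec3} the proof, and Section~\ref{Sec4} the application and the counterexamples.

\section{Preliminaries}\label{Sec2}

\subsection{General assumptions}

We adopt the framework of \cite{Walker} and write $\dhr$ for compact embeddings. Let $E_0$ be a real Banach space ordered by a closed convex cone $E_0^+$, and let $E_1\dhr E_0$ be dense. Fix $a_m\in(0,\infty]$ and $p\in(1,\infty)$, and put $\varsigma:=1-1/p$. Let $E_\varsigma:=(E_0,E_1)_{\varsigma,p}$ carry the cone $E_\varsigma^+:=E_\varsigma\cap E_0^+$. Let $E_\vartheta$ be an interpolation space of exponent $\vartheta\in(\varsigma,1]$, so that $E_\vartheta\dhr E_\varsigma$. Set
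$$
\E_0:=L_p(J,E_0)\ ,\qquad \E_1:=L_p(J,E_1)\cap W_p^1(J,E_0)\hookrightarrow BUC(J,E_\varsigma)\ .
$$
We write $\|\cdot\|$ for the norm of $\E_1$ and $\E_1^+$ for its closed cone of nonnegative functions. The trace $\gamma_0u:=u(0)$ belongs to $\ml(\E_1,E_\varsigma)$ and maps $\E_1^+$ into $E_\varsigma^+$.

Let $\F$ be a Banach space with $\E_1\dhr\F$, let $\Sigma\subset\F$ be an open neighborhood of $0$, and put $\Sigma_1:=\Sigma\cap\E_1$. We assume
\begin{equation}\label{H1}
\A\in C\big(\Sigma,\ml(\E_1,\E_0)\big)\ ,\qquad \ell\in C\big(\Sigma,\ml(\E_1,E_\vartheta)\big)\ ,
\end{equation}
and maximal regularity at the points of $\Sigma_1$:
\begin{equation}\label{H2}
\Sigma_1\subset\Sigma_0:=\big\{u\in\Sigma\,;\,(\partial_a+\A(u),\gamma_0)\in\mathrm{Isom}(\E_1,\E_0\times E_\varsigma)\big\}\ .
\end{equation}
The set $\Sigma_0$ is open in $\F$, and the solution operator
$$
\Pi(u)w:=\big(\partial_a+\A(u),\gamma_0\big)^{-1}(0,w)
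$$
defines a map $\Pi\in C(\Sigma_0,\ml(E_\varsigma,\E_1))$. With $Q(u):=\ell(u)\Pi(u)$ we finally assume
\begin{align}
&\Pi(u)E_\varsigma^+\subset\E_1^+\ ,\qquad u\in\Sigma_1\ ,\label{H3}\\
&\inte E_\varsigma^+\ne\emptyset\ ,\qquad Q(0)\big(E_\varsigma^+\setminus\{0\}\big)\subset\inte E_\varsigma^+\ .\label{H4}
\end{align}
All of this is assumed in \cite[Thm.3.3]{Walker}. That theorem requires in addition that $\A$ and $\ell$ be $C^1$, that $E_0'$ and $E_1$ be separable, that $\ell(0)$ be positive, and that convex combinations of $\A(0)$ and $\A(u)$ have maximal regularity.

The operator $Q(0)$ is compact on $E_\varsigma$ and strongly positive. Hence the Krein--Rutman theorem \cite[Thm.3.2]{AmannSIAM} gives the following. The spectral radius $\lambda_0^{-1}$ of $Q(0)$ is positive and is a simple eigenvalue with an eigenvector $\Phi_0\in\inte E_\varsigma^+$. Every eigenvector in $E_\varsigma^+$ is a multiple of $\Phi_0$. There is $\varphi\in E_\varsigma'$, strictly positive on $E_\varsigma^+\setminus\{0\}$, with $\varphi\circ Q(0)=\lambda_0^{-1}\varphi$. We scale $\Phi_0$ so that $v_0:=\Pi(0)\Phi_0\in\E_1^+$ has norm one.

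\subsection{A compact eigenvalue problem}

Put $L(u):=\Pi(u)\ell(u)$. Then $L\in C(\Sigma_0,\ml(\E_1))$ and $L(0)v_0=\lambda_0^{-1}v_0$. A pair $(\lambda,u)\in\R\times\Sigma_1$ solves \eqref{1}, \eqref{2} precisely when
\begin{equation}\label{EP}
u=\lambda L(u)u\ .
\end{equation}
Let $\mathfrak S^+$ be the set of solutions with $\lambda>0$ and $u\in\E_1^+\setminus\{0\}$, and put $\mathfrak S_0^+:=\mathfrak S^+\cup\{(\lambda_0,0)\}$.

\begin{lem}\label{compact}
If $M\subset\Sigma_0$ is compact in $\F$ and $B\subset\E_1$ is bounded, then $\{L(u)v\,;\,u\in M,\ v\in B\}$ is relatively compact in $\E_1$.
\end{lem}

\begin{proof}
The vectors $\ell(u)v$ are bounded in $E_\vartheta$, so they lie in a compact set $W\subset E_\varsigma$. The map $(u,w)\mapsto\Pi(u)w$ is continuous on the compact set $M\times W$.
\end{proof}

\begin{lem}\label{eigen}
If $v\in\E_1^+$ satisfies $v=\mu L(0)v+\kappa v_0$ with $\mu,\kappa\ge0$, then $v=cv_0$ for some $c\ge0$.
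\end{lem}

\begin{proof}
Since $v$ is in the range of $\Pi(0)$, we have $v=\Pi(0)w$ with $w:=v(0)\in E_\varsigma^+$, and $w=\mu Q(0)w+\kappa\Phi_0$. If $\kappa=0$, then $w$ is zero or a positive eigenvector, hence a nonnegative multiple of $\Phi_0$. If $\kappa>0$, applying $\varphi$ gives $\mu<\lambda_0$. Then $1-\mu Q(0)$ is invertible and $w=\kappa(1-\mu/\lambda_0)^{-1}\Phi_0$.
\end{proof}

\subsection{Local bifurcation}

The next proposition matches our sets with those of \cite{Walker}. It is not needed for the global alternative. Its last part involves the condition
\begin{equation}\label{int}
u(0)\in\inte E_\varsigma^+\quad\text{for all }(\lambda,u)\in\mathfrak S^+\ ,
\end{equation}
which holds, for example, if $Q(u)$ is strongly positive for all $u\in\Sigma_1\cap\E_1^+$.

\begin{prop}\label{local}
{\rm(a)} $\mathfrak S_0^+$ is closed in $\R\times\Sigma_1$.

{\rm(b)} Let $\A$ and $\ell$ be $C^1$. Near $(\lambda_0,0)$ the solutions consist of the trivial ones and a continuous curve $(\bar\lambda(t),\bar u(t))$, $|t|<\ve$, with $\bar\lambda(0)=\lambda_0$ and $\bar u(t)=tv_0+o(t)$. Its halves $\mathfrak K^\pm$, given by $\pm t\ge0$, satisfy $\mathfrak K^+\subset\mathfrak S_0^+$ and $\mathfrak K^-\cap\mathfrak S^+=\emptyset$.

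{\rm(c)} In the situation of {\rm(b)}, let $\mathfrak N$ be the closure in $\R\times\Sigma_1$ of the set of all solutions with $u\ne0$, with $\mathfrak K^-\setminus\{(\lambda_0,0)\}$ removed. If \eqref{int} holds, then $\mathfrak S_0^+$ is open and closed in $\mathfrak N$.
\end{prop}

\begin{proof}
(a) Let $(\lambda_n,u_n)\in\mathfrak S^+$ converge to $(\lambda,u)\in\R\times\Sigma_1$. By Lemma~\ref{compact}, a subsequence of $v_n:=u_n/\|u_n\|=\lambda_nL(u_n)v_n$ converges to a unit vector $v\in\E_1^+$ with $v=\lambda L(u)v$. Thus $\lambda>0$. Either $(\lambda,u)\in\mathfrak S^+$, or $u=0$ and Lemma~\ref{eigen} gives $v=v_0$ and $\lambda=\lambda_0$.

(b) The map $(\lambda,u)\mapsto u-\lambda L(u)u$ is $C^1$ and affine in $\lambda$. Its $u$-derivative at $(\lambda_0,0)$ is $1-\lambda_0L(0)$. This operator has kernel $\R v_0$, and its range has codimension one because $L(0)$ is compact. The functional $\varphi\circ\ell(0)$ vanishes on the range but not at $L(0)v_0$. These are the hypotheses of the Crandall--Rabinowitz theorem \cite[Thm.1.7]{CR}, which yields the curve and its local uniqueness. For small $t\ne0$ we have $t^{-1}\gamma_0\bar u(t)\in\inte E_\varsigma^+$. Since every solution satisfies $u=\Pi(u)u(0)$, the sign assertions follow from \eqref{H3}.

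(c) By \eqref{int}, \eqref{H3}, and $u=\Pi(u)u(0)$, every solution near a point of $\mathfrak S^+$ lies in $\mathfrak S^+$. Near $(\lambda_0,0)$ the set $\mathfrak N$ coincides with $\mathfrak K^+$. Closedness is (a).
\end{proof}

\section{Global Continua}\label{Sec3}

We use two classical facts. By Schauder's theorem, a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its range is relatively compact. By Whyburn's lemma \cite[Ch.I]{Whyburn}, if no connected subset of a compact metric space $Z$ meets both of two disjoint closed sets, then $Z$ is the union of two disjoint compact sets, one containing each of them.

\begin{lem}\label{cont}
Let $P$ be a closed convex subset of a Banach space and $Y:=[0,\infty)\times P$. Let $N\subset Y$ be closed and bounded, with interior and boundary taken in $Y$. Let $H:N\to P$ be continuous with relatively compact range. Suppose that $(0,v_0)\in\inte N$, that $H(0,v_0)=v_0$, and that for $(0,v)\in N$ and $s\in[0,1]$,
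\begin{equation}\label{start}
v=sH(0,v)+(1-s)v_0\quad\Longrightarrow\quad v=v_0\ .
\end{equation}
Then the component of $(0,v_0)$ in $Z:=\{(t,v)\in N\,;\,H(t,v)=v\}$ meets $\partial N$.
\end{lem}

\begin{proof}
Suppose not. Since $Z$ is compact, it splits into disjoint compact sets $Z_+\ni(0,v_0)$ and $Z_-\supset Z\cap\partial N$. Choose a continuous $\chi:Y\to[-1,1]$ with
$$
\chi=1\ \text{ on }Z_+\ ,\qquad \chi=-1\ \text{ on }Z_-\cup(Y\setminus\inte N)\ .
$$
Put $s:=\min\{1,1+\chi\}$ and, with $\chi$, $s$, and $H$ evaluated at $(t,v)$,
$$
G(t,v):=\big(\max\{0,t+\chi\}\,,\ sH+(1-s)v_0\big)\ ,
$$
where $sH:=0$ outside $N$. This map is continuous on $Y$, because $H$ is bounded and $s$ vanishes outside $\inte N$. If $N\subset[0,T-1]\times P$, then $G$ maps $[0,T]\times P$ into a compact subset of itself. So $G$ has a fixed point $(t,v)$.

If $\chi(t,v)=0$, then $s=1$ and $(t,v)\in Z$, although $\chi=\pm1$ on $Z$. Hence $\chi(t,v)\ne0$, and $t=\max\{0,t+\chi\}$ forces $t=0$ and $\chi(0,v)<0$. Now $v=v_0$, by \eqref{start} if $(0,v)\in N$ and by $s=0$ otherwise. This contradicts $\chi(0,v_0)=1$.
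\end{proof}

Let $\mathfrak C^+$ be the connected component of $(\lambda_0,0)$ in $\mathfrak S_0^+\subset\R\times\E_1$. By definition, all its other points are positive solutions.

\begin{thm}\label{main}
Suppose \eqref{H1}--\eqref{H4}. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $\mathfrak C^+$ is unbounded in $\R\times\E_1$;
\item[(ii)] some sequence in $\mathfrak C^+$ is bounded in $\R\times\E_1$ and converges in $\R\times\F$ to a point of $\R\times\partial\Sigma_0$;
\item[(iii)] births become negative near $\mathfrak C^+$: there are $(\lambda,u)\in\mathfrak C^+$ with $u\ne0$ and $z_n\in\Sigma_1\cap\E_1^+$ such that $z_n\to u$ in $\E_1$ and $\ell(z_n)z_n\notin E_\varsigma^+$.
\end{itemize}
The set $\mathfrak C^+$ is closed in $\R\times\Sigma_1$. If $\A$ and $\ell$ are $C^1$, it contains $\mathfrak K^+$, and if also \eqref{int} holds, it is a connected component of $\mathfrak N$.
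\end{thm}

\begin{proof}
The last two sentences follow from Proposition~\ref{local}. For the alternative, put
$$
\rho(u):=\min\big\{1,\operatorname{dist}_\F(u,\F\setminus\Sigma_0)\big\}
$$
and fix $R>\max\{\lambda_0,1/\rho(0)\}$. Let $N$ be the set of $(t,v)\in Y:=[0,\infty)\times\E_1^+$ such that
\begin{equation}\label{N1}
t\le R\ ,\qquad \|v\|\le2\ ,\qquad \rho(tv)\ge1/R\ ,\qquad \|L(tv)v\|\ge1/R\ ,
\end{equation}
and
\begin{equation}\label{N2}
\ell(tv)v\in E_\varsigma^+\ .
\end{equation}
This set is closed and bounded. It has $(0,v_0)$ in its interior, since there the inequalities \eqref{N1} are strict and $\ell(0)v_0=\lambda_0^{-1}\Phi_0\in\inte E_\varsigma^+$. By \eqref{H3} and \eqref{N2},
$$
H(t,v):=\frac{L(tv)v}{\|L(tv)v\|}
$$
maps $N$ continuously into $\E_1^+$, and $H(0,v_0)=v_0$. The points $tv$ are bounded in $\E_1\dhr\F$ and satisfy $\rho(tv)\ge1/R$, so they lie in an $\F$-compact subset of $\Sigma_0$. Thus $H$ has relatively compact range by Lemma~\ref{compact}. If $(0,v)\in N$ and $v=sH(0,v)+(1-s)v_0$, then $v=cv_0$ by Lemma~\ref{eigen}, and $c>0$ by \eqref{N1}. Hence $H(0,v)=v_0$ and so $v=v_0$, which is \eqref{start}.

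Lemma~\ref{cont} provides a connected set $C$ of solutions of $v=H(t,v)$ that contains $(0,v_0)$ and meets $\partial N$. On $C$ we have $\|v\|=1$, and
$$
(\lambda,u):=\big(\|L(tv)v\|^{-1},\,tv\big)
$$
solves \eqref{EP} with $\|u\|=t$. For $t>0$ this pair is in $\mathfrak S^+$. For $t=0$ we have $v=v_0$ by \eqref{start}, and the pair is $(\lambda_0,0)$. Being continuous, this assignment maps $C$ into $\mathfrak C^+$.

Take $(t,v)\in C\cap\partial N$. Then $t>0$, as $(0,v_0)\in\inte N$. If all inequalities in \eqref{N1} are strict, then $(t,v)$ is a limit of points $(t_n,v_n)\in Y$ that satisfy \eqref{N1} and violate \eqref{N2}. This gives (iii) with $z_n:=t_nv_n$. Otherwise
$$
\max\big\{\lambda,\ \|u\|,\ 1/\rho(u)\big\}=R\ .
$$
Since $R$ can be arbitrarily large, the failure of both (i) and (iii) yields a bounded sequence $(\lambda_n,u_n)$ in $\mathfrak C^+$ with $\rho(u_n)\to0$. A subsequence converges in $\R\times\F$, and (ii) follows.
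\end{proof}

Alternative (iii) cannot occur for a nonnegative birth modulus, that is, if
\begin{equation}\label{birth}
\ell(z)z\in E_\varsigma^+\ ,\qquad z\in\Sigma_1\cap\E_1^+\ .
\end{equation}
It cannot occur under \eqref{int} either, because $\ell(z_n)z_n\to\lambda^{-1}u(0)$. We can now state the conclusion in the form given in \cite[Thm.3.3]{Walker}.

\begin{cor}\label{cor}
Suppose \eqref{H1}--\eqref{H4} and one of \eqref{int}, \eqref{birth}.

{\rm(a)} If bounded subsets of $\mathfrak S^+$ are relatively compact in $\R\times\E_1$, then $\mathfrak C^+$ is unbounded or its closure in $\R\times\E_1$ meets $\R\times\partial\Sigma_1$. For $\Sigma=\F$ it is therefore unbounded.

{\rm(b)} The compactness in {\rm(a)} holds if $\Sigma=\F$ and $\E_1$ is reflexive. It also holds if $\A$ and $\ell$ extend continuously to $\overline\Sigma$ with maximal regularity at each point of $\overline\Sigma$.

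{\rm(c)} If $\E_1$ is reflexive or $\Sigma_0=\Sigma$, then $\mathfrak C^+$ is unbounded or its closure in $\R\times\F$ meets $\R\times\partial\Sigma$.
\end{cor}

\begin{proof}
(a) A subsequence of the sequence in (ii) converges in $\R\times\E_1$, and the limit $u$ is not in $\Sigma_0\supset\Sigma_1$. So $u\in\partial\Sigma_1$.

(b) The $\F$-closure $M$ of a bounded subset of $\Sigma_1$ is compact. In the first case $M\subset\E_1=\Sigma_1$ by weak compactness, so Lemma~\ref{compact} applies. In the second case its proof applies to $M\subset\overline\Sigma$. Now use \eqref{EP}.

(c) The limit $u$ in (ii) is not in $\Sigma_0$, and it is in $\E_1$ if $\E_1$ is reflexive. In either case $u\notin\Sigma$, by \eqref{H2}.
\end{proof}

\section{Examples}\label{Sec4}

\subsection{Density-dependent diffusion}

The model in \cite[Sect.5]{Walker} is posed on a bounded smooth domain $\Omega\subset\R^n$ with Neumann conditions and $p>n+2$. It has
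$$
\A(u)w=-\mathrm{div}_x\big(d(U)\nabla_xw\big)+\mu(U,\cdot)w\ ,\qquad U=\int_0^{a_m}u(a)\,\rd a\ ,
$$
and fertility $b(U,a)\ge0$. Conditions \eqref{H1}--\eqref{H4} are checked there with $E_0=L_p(\Omega)$ and $\Sigma=\F$. Since $\E_1$ is reflexive and \eqref{birth} holds, Corollary~\ref{cor} gives an unbounded continuum of positive equilibria.

\medskip
The remaining examples satisfy every listed hypothesis of \cite[Thm.3.3]{Walker}. They explain the form of Theorem~\ref{main} and play no role in its proof.

\subsection{Leaving the cone}

Take $E_0=E_1=\R^2$ with the usual order, $a_m=1$, $\A=0$, and $\Sigma=\F=C([0,1],\R^2)$. Let $\ell(u)v:=B_i(\sigma)\int_0^1v\,\rd a$, where $\sigma:=u_1(0)+u_2(0)$ and
$$
B_1(\sigma):=\frac12\begin{pmatrix}1+\sigma&1+\sigma\\1-\sigma&1-\sigma\end{pmatrix},\qquad
B_2(\sigma):=\begin{pmatrix}1&(1-\sigma)^2\\(1-\sigma)^2&1\end{pmatrix}.
$$
The solutions are the constants $u$ with $u=\lambda B_i(\sigma)u$.

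For $B_1$ the positive solutions are $\lambda=1$, $u=\frac\sigma2(1+\sigma,1-\sigma)$ with $0<\sigma\le1$. They form a bounded set although $\Sigma=\F$. So (iii) cannot be omitted in general.

For $B_2$ condition \eqref{birth} holds. At $\sigma=1$ the branch $u=\frac\sigma2(1,1)$ meets the line of solutions $\lambda=1$, $u_1+u_2=1$, which leaves the cone. So without \eqref{int} the component must be taken within the positive solutions, not within $\mathfrak N$.

\subsection{Loss of compactness}

Take $a_m=1$, $p=2$, and, with indices $k\ge1$,
$$
E_0:=\R\times c_0\ ,\quad E_1:=\R\times\{x\,;\,(4^kx_k)\in c_0\}\ ,\quad E_0^+:=\{(r,x)\,;\,\|x\|_\infty\le r\}\ .
$$
Let $\Sigma=\F:=L_2(J,\R\times l_2)$, so that $\E_1\dhr\F$ by the Aubin--Lions--Simon lemma \cite{Simon}. For $\ve\ge0$ put
$$
A_\ve(r,x):=\big(0,(m_kx_k-2^{-k}r)_k\big)\ ,\qquad m_k:=(\ve+2^{-k})4^k\ .
$$
For $\ve>0$ this operator has maximal regularity. Indeed, the system is triangular, $m_k$ is comparable to $4^k$, and
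$$
\sup_k\Big|m_k\int_0^ae^{-m_k(a-s)}f_k(s)\,\rd s\Big|
$$
is dominated by the Hardy--Littlewood maximal function of $\|f(\cdot)\|_\infty$. Sequences with finite support are dense in $c_0$, so the solution belongs to $\E_1$. The flow preserves $E_0^+$ because $2^{-k}\le m_k$.

The solution with initial value $(1,0)$ is
$$
y^\ve(a):=\Big(1,\Big(2^{-k}\int_0^ae^{-m_ks}\,\rd s\Big)_k\Big)\ .
$$
We have $0\le y_k^\ve\le4^{-k}$ and $|\partial_ay_k^\ve|\le2^{-k}$, so $\{y^\ve\,;\,\ve>0\}$ is bounded in $\E_1$. On the other hand $y^0\in\F\setminus\E_1$, since $4^ky_k^0(a)\to1$ for $a>0$. From $0\le y_k^0-y_k^\ve\le4^{-k}\ve/(\ve+2^{-k})$ we get
\begin{equation}\label{gap}
\|y^\ve-y^0\|_\F^2\le\sum_k8^{-k}\,\frac{\ve}{4}<\ve\ ,\qquad\ve>0\ .
\end{equation}
Now define
$$
\ve(u):=\|u-y^0\|_\F^2\ ,\qquad \A(u):=A_{\ve(u)}\ ,\qquad \ell(u)(r,x):=\Big(\int_0^1r\,\rd a,\,0\Big)\ .
$$
These maps are smooth, and $\ve(u)>0$ on $\E_1$. The convexity condition of \cite{Walker} holds since $A_\ve$ is affine in $\ve$. Every $Q(u)$ equals $(r,x)\mapsto(r,0)$ and is strongly positive, so both \eqref{int} and \eqref{birth} hold.

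Nontrivial solutions have $\lambda=1$ and $u=\tau y^{\ve(u)}$, where $\tau$ is the first component of $u(0)$. The value $\tau=1$ is impossible by \eqref{gap}. Hence $0\le\tau<1$ on $\mathfrak C^+$, and $\mathfrak C^+$ is bounded although $\Sigma=\F$. Thus $\partial\Sigma_0$ in (ii) cannot be replaced by $\partial\Sigma$ in general. If we take $\Sigma=\F\setminus\{y^0\}$ instead, then $\Sigma_0=\Sigma$ while $\partial\Sigma_1=\emptyset$. So convergence in $\F$ cannot be replaced by convergence in $\E_1$ either.

\end{document}
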